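\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\all}{\mathrm{all}}
\allowdisplaybreaks

\begin{document}

\title{The Capacity of Secure Summation\\ over Heterogeneous Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider secure summation, in which a server must learn the sum of the inputs of $N$ users and nothing more. The network has arbitrary one-way link capacities and arbitrary pre-shared groupwise keys, and privacy must hold against an arbitrary family of colluding nodes and tapped links. We determine the capacity of every such network. It is the smaller of the minimum cut toward the server and the least spanning tree packing number of the part of the network that an adversary does not see. We then solve this linear program in closed form for $K=N+1$ peers with \emph{heterogeneous upload budgets}, any $T$ of which may collude, and find exactly when heterogeneity costs nothing. In particular, for $1\le T\le K-2$, private addition takes exactly $K(K-1)/(K-T)$ transmitted symbols per sum symbol, and exactly $K-1$ more if every node is to learn the sum.
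\end{abstract}

\section{Introduction}
Private addition is among the oldest tasks of secure computation \cite{Benaloh,CK}, and under the name of secure aggregation it is a basic step of federated learning \cite{Bonawitz}. In the classical setting, $K$ parties are joined by private channels, one of them must learn the sum of the inputs, and no $T$ parties may learn anything beyond their own inputs and outputs. Chor and Kushilevitz \cite{CK} determined the number of \emph{messages} that this takes, which is about $K(T+1)/2$. For long inputs, the relevant cost is instead the number of transmitted \emph{symbols} per symbol of the sum. This cost is known for three parties \cite{DPP}. For more parties, ramp secret sharing \cite{FY} gives upper bounds, and the scheme of \cite{SwiftAgg} approaches the cut-set bound when $T=o(K)$. To our knowledge, the exact cost for general $K$ and $T$ has remained open.

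These results concern a symmetric network. Real devices have unequal bandwidths, many pairs of them have no link, and some groups of them are more likely to collude than others. This leads to a broader question: at what rate can a \emph{given} network compute sums securely?

The closest earlier work is that of Zhao and Sun \cite{ZS}. There, users talk only to the server and rely on keys shared in advance by groups of users. For arbitrary groups and colluding sets, \cite{ZS} shows that secure summation is possible exactly when the keys unknown to each coalition connect the remaining users. It finds the optimal key size when the groups and the colluding sets are symmetric. For general networks, \cite{GBY} bounds the rate of summation over an acyclic network with a wiretapper, and \cite{ZhouSun} bounds the rate of summation with arbitrary link capacities and no privacy constraint.

Our approach to heterogeneity comes from private information retrieval. Banawan, Arasli, Wei and Ulukus \cite{BAWU} express the optimal download cost from databases of unequal sizes as a linear program. They add the individual storage constraints into one pooled constraint and solve the resulting symmetric problem. They then show, by a Farkas-type argument on sorted dual variables, that its solution can be realized within the individual budgets.

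In this paper, we carry out these three steps for secure summation. We first show that the capacity of any network is the value of a linear program. The converse combines the conditional independence of the parties given a transcript with a partition count, as in secret key agreement \cite{CN,NN}. The scheme sends a uniformly random flow whose net outflow at each user is the input of that user; the protocol of \cite{CK} can be read as the scalar case. We give the edges generic vector weights, as in rigidity theory \cite{Tay,Whiteley}, so that one flow is private against all adversaries at once. Generic weights make the flow equations circular, so the nodes cannot solve them in any order. We remove this obstacle by placing the generic part of each weight behind a delay, a device from convolutional network coding \cite{KM}. Starting each input with a few zeros then makes the privacy perfect.

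We next pool the upload budgets of $K$ peers. The pooled problem is solved by letting every pair of nodes exchange the same number of symbols. Privacy does not depend on the direction in which these symbols travel, so the directions can be chosen to fit the individual budgets. This gives the capacity for all budgets, both when one node learns the sum and when all nodes do. As a special case, it gives the exact cost in symbols for the problem of \cite{CK}.

\section{System Model}
The set of nodes is $V=\{0,1,\ldots,N\}$, and $K=N+1$. Node $0$ is the server. User $i\in[N]$ holds an input $W_i$ that is uniform on $\F^L$, and the server wants $S=W_1+\cdots+W_N$. The field $\F$ is arbitrary and fixed, and entropies are in $q$-ary units.

The network has a finite set $E$ of \emph{edges}. Edge $e$ has a size $c_e\geq 0$ and a set of ends $\partial e\subseteq V$, and parallel edges are allowed. There are two kinds of edges. A \emph{link} is a noiseless one-way channel, whose two ends are its tail and its head. A \emph{key} is a uniformly random string known in advance to its two or more ends.

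In a scheme of length $n$, key $e$ has $\lfloor nc_e\rfloor$ symbols, and link $e$ carries at most $nc_e$ symbols in total. Each node also has a finite amount of private randomness. The inputs, keys and private randomness are mutually independent. The order of the transmissions is fixed in advance, and any number of rounds is allowed. Each transmitted symbol is a function of the input, randomness and keys of its sender, and of the symbols that the sender has received earlier.

An \emph{adversary} is a pair $(\cT,\cD)$, where the nodes in $\cT\subseteq V$ collude and the edges in $\cD\subseteq E$ are tapped. Colluding nodes follow the scheme. We write $\cH=V\setminus\cT$ for the honest nodes, and call an edge \emph{hidden} if $\partial e\subseteq\cH$ and $e\notin\cD$. The view $Z$ of the adversary consists of the inputs and randomness of $\cT$ and the contents of all edges that are not hidden. The adversary is entitled to know $Y$, which consists of the inputs of $\cT$, together with $S$ if $0\in\cT$. A family of adversaries is given, and we require
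\begin{align}
H(S\,|\,\text{everything known to the server})&\leq \epsilon L, \label{reliability}\\
I(W_{1:N};Z\,|\,Y)&\leq\epsilon L \quad\text{for every adversary in the family}. \label{privacy}
\end{align}
A rate $R$ is achievable if, for every $\epsilon>0$, some scheme satisfies \eqref{reliability}, \eqref{privacy} and $L/n\geq R$. The capacity $C$ is the supremum of the achievable rates.

In the \emph{peer-to-peer} setting, there are no keys and no taps, and each node has a link to every other node. Node $i$ may send $nu_i$ symbols in total, divided among its links in any fixed way. Any set of at most $T$ nodes may collude, possibly including the server. We assume $1\leq T\leq K-2$, and put
\begin{align}
h=K-T,\qquad u(A)=\sum_{i\in A}u_i .
\end{align}
The capacity in this setting is denoted $C(\bm u)$. In the \emph{all-output} version, node $0$ also holds an input, which is included in $S$. Every node must then decode $S$, and $S$ is part of $Y$ for every coalition. The capacity of this version is denoted $C_{\all}(\bm u)$.

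\section{Main Results}
For $A\subseteq V$, let $c^+(A)$ be the total size of the links that leave $A$. For an adversary and a partition $\cP$ of its honest set $\cH$ into nonempty parts, let $c(\cP)$ be the total size of the hidden edges that have ends in at least two parts. Theorem~\ref{Thm1} gives the capacity of every network. Its proof is illustrated in Section~\ref{example} and given in full in Section~\ref{general}.

\begin{theorem}\label{Thm1}
For every network and every family of adversaries, the secure summation capacity is the value of the linear program
\begin{align}
\max\quad & R\notag\\
\text{s.t.}\quad & c^+(A)\geq R &&\text{for all nonempty } A\subseteq[N], \label{cut}\\
& c(\cP)\geq(|\cP|-1)R &&\text{for all adversaries and all partitions $\cP$ of $\cH$}. \label{partition}
\end{align}
Every smaller rate is achieved by an $\F$-linear scheme with no error and perfect privacy.
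\end{theorem}

Theorems~\ref{Thm2} and~\ref{Thm3} solve the peer-to-peer setting, and are proved in Section~\ref{equivalence}. For a nonempty $A\subseteq V$, define
\begin{align}
\phi(A)=\frac{|A|(|A|-1)}{h}+\begin{cases}1,&0\notin A,\\0,&0\in A,\end{cases}
\qquad
\psi(A)=\frac{|A|(|A|-1)}{h}+\begin{cases}1,&A\neq V,\\K-1,&A=V.\end{cases}
\end{align}
Let $\bar{\bm u}$ be the homogeneous vector in which every node has the average budget $u(V)/K$.

\begin{theorem}\label{Thm2}
For all upload budgets $\bm u$,
\begin{align}
C(\bm u)=\min_{A\neq\emptyset,\{0\}}\frac{u(A)}{\phi(A)},\qquad\text{and}\qquad C(\bar{\bm u})=\frac{u(V)}{\phi(V)}.
\end{align}
Hence $C(\bm u)=C(\bar{\bm u})$ if and only if $u(A)\geq u(V)\phi(A)/\phi(V)$ for all nonempty $A$.
\end{theorem}

\begin{theorem}\label{Thm3}
For all upload budgets $\bm u$,
\begin{align}
C_{\all}(\bm u)=\min_{A\neq\emptyset}\frac{u(A)}{\psi(A)},\qquad\text{and}\qquad C_{\all}(\bar{\bm u})=\frac{u(V)}{\psi(V)}.
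\end{align}
\end{theorem}

\begin{remark}
The infimum of the total communication per sum symbol is therefore
\begin{align}
\phi(V)=\frac{K(K-1)}{K-T}\qquad\text{and}\qquad \psi(V)=\frac{K(K-1)}{K-T}+K-1
\end{align}
for one output and for all outputs, respectively. The first value equals $K(T+1)/2$ for $T=1$ and $T=K-2$, and is strictly smaller in between. These two totals can also be reached with ramp sharing \cite{FY}, so what is new about them is the converse. The first also appears in \cite{ZS} as the total length of symmetric pairwise keys, in a model where the messages to the server are counted separately.
\end{remark}

\begin{remark}
Give each user one link of size $1$ to the server, and put the server in every coalition. This is the groupwise key model of \cite{ZS}. Theorem~\ref{Thm1} says that the capacity is $1$ exactly when $c(\cP)\geq|\cP|-1$ for all coalitions and partitions. This determines the admissible key sizes for arbitrary groups and arbitrary colluding sets.
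\end{remark}

\begin{remark}
In \cite{BAWU}, heterogeneity never reduces the capacity. Here it is free exactly on the polyhedral cone described in Theorem~\ref{Thm2}. For instance, if the users have equal budgets, the server can give up its whole share to them at no loss.
\end{remark}

\section{Representative Example: $N=3$, $T=1$}\label{example}
We illustrate the arguments in the peer-to-peer setting with three users, where any single node may be curious. Terms that vanish with $\epsilon$ are omitted in this section.

\subsection{Converse Proof}
Fix a curious node $j$. Given the full transcript, the inputs are still independent. Their sum can then be decoded only if the transcript determines each of them. On the other hand, the view of node $j$ leaves $2L$ symbols of the inputs undetermined. The other three nodes must therefore exchange at least $2L$ symbols among themselves.

We add these four constraints, one for each $j$. Every link is counted twice, so at least $4L$ symbols are sent. In addition, every user must send at least $L$ symbols. Thus
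\begin{align}\label{ex-bound}
R\leq\min\left\{u_1,\;u_2,\;u_3,\;\frac{u_0+u_1+u_2+u_3}{4}\right\}.
\end{align}

\subsection{Achievability Proof}
Table~\ref{protocols} lists four protocols, each of which computes one sum symbol with four transmissions. In each of them, the transmitted symbols form a uniformly random flow on a cycle through the four nodes, with net outflow $W_i$ at user $i$. Removing the curious node leaves a path. Any change of the inputs that preserves $Y$ can be absorbed by changing the flow on this path, which the curious node does not see. Hence each protocol is private.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Protocol $0$ & Protocol $i$, where $\{i,j,k\}=\{1,2,3\}$\\ \hline
$0\to1:\ \xi$ & $i\to0:\ W_i-\xi$\\
$1\to2:\ \xi+W_1$ & $i\to j:\ \xi$\\
$2\to3:\ \xi+W_1+W_2$ & $j\to k:\ \xi+W_j$\\
$3\to0:\ \xi+W_1+W_2+W_3$ & $k\to0:\ \xi+W_j+W_k$\\ \hline
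\end{tabular}
\caption{Protocols for $N=3$, $T=1$. The symbol $\xi$ is uniform and is drawn by its first sender.}
\label{protocols}
\end{table}

\subsection{Explicit Rate Assignment}
In protocol $i$, each user sends one symbol, and node $i$ sends one extra symbol. The extra symbol can thus be charged to any node. Let $R>0$ satisfy \eqref{ex-bound}. The spare budgets $\sigma_0=u_0$ and $\sigma_i=u_i-R$, $i\in[3]$, are nonnegative and add up to at least $R$. Running protocol $i$ at rate $R\sigma_i/\sum_j\sigma_j$ respects every budget and achieves rate $R$.

Mixing protocols of this kind is not enough in general. A protocol that sends whole symbols to compute a single sum symbol needs a $(T+1)$-connected graph, and hence at least $K(T+1)/2$ transmissions. For $K=5$ and $T=2$ this is $15/2$, while $\phi(V)=20/3$.

\section{Capacity of the General Problem}\label{general}
We now prove Theorem~\ref{Thm1}.

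\subsection{General Achievability Proof}
We use two known packing theorems.
\begin{itemize}
\item[(E)] (Edmonds \cite{Edmonds}.) Suppose that at least $r$ arcs of a directed multigraph on $V$ leave every nonempty $A\subseteq[N]$. Then the multigraph contains $r$ arc-disjoint spanning trees directed toward node $0$.
\item[(F)] (Frank, Kir\'aly and Kriesell \cite{FKK}; for graphs, Tutte and Nash-Williams.) Suppose that, for every partition $\cP$ of the vertex set $\cH$ of a hypergraph, at least $r(|\cP|-1)$ hyperedges meet two or more parts. Then one can select $r(|\cH|-1)$ distinct hyperedges, and a pair of vertices in each, so that the pairs split into $r$ spanning trees of $\cH$.
\end{itemize}

Let $C^*$ be the value of the linear program, and let $0<R<C^*$. Choose an integer $D$ with $D(C^*-R)\geq|E|+1$, and put $r=\lceil DR\rceil$. Replace each edge $e$ by $\lfloor Dc_e\rfloor$ parallel unit edges. Rounding down loses at most $|E|$ in any constraint. Hence the unit links satisfy the hypothesis of (E), and the hidden unit edges of each adversary satisfy the hypothesis of (F). In the rest of this subsection, ``edge'' means unit edge.

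Fix trees $\mathsf T_1,\ldots,\mathsf T_r$ given by (E), and let $\bm 1_l$ be the $l$th unit vector of length $r$. For each edge $e$ and each end $i\in\partial e$, we define a weight
\begin{align}\label{weights}
v_{e,i}=b_{e,i}+z\,g_{e,i}\in\F[z]^r .
\end{align}
If $e\in\mathsf T_l$, then $b_{e,i}$ is $\bm 1_l$ at the tail and $-\bm 1_l$ at the head. If $e$ is in none of the trees, then $b_{e,i}=0$. The vectors $g_{e,i}$ are chosen below, subject to $\sum_{i\in\partial e}g_{e,i}=0$. It follows that
\begin{align}\label{zerosum}
\sum_{i\in\partial e}v_{e,i}=0\quad\text{for every edge } e.
\end{align}
Let $\cR=\F[z]/(z^s)$. A \emph{flow} $f$ assigns an element $f_e\in\cR$ to each edge. Its net outflow at node $i$ is
\begin{align}
\operatorname{out}_i(f)=\sum_{e:\,i\in\partial e}f_e\,v_{e,i}\in\cR^r .
\end{align}
By \eqref{zerosum}, the net outflows of any flow add up to zero over $V$.

The first lemma shows that one choice of weights lets the hidden edges of every adversary absorb any admissible change of the inputs.

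\begin{lemma}\label{lemma-weights}
There are vectors $g_{e,i}\in\F[z]^r$ and an integer $\nu\geq0$ such that the following holds for every $s>\nu$ and every adversary. Let $\Delta_i\in z^\nu\cR^r$, $i\in V$, vanish on $\cT$ and add up to zero. Then some flow $f$ supported on the hidden edges has $\operatorname{out}_i(f)=\Delta_i$ for all $i\in V$.
\end{lemma}
\begin{proof}
If $|\cH|\leq1$, then $\Delta=0$ and we take $f=0$. For each other adversary, fix a node $i_0\in\cH$ and apply (F) to the hidden edges. Let $B$ be the square matrix whose rows are the pairs $(i,l)$ with $i\in\cH\setminus\{i_0\}$ and $l\in[r]$, and whose columns are the $r(|\cH|-1)$ selected edges. Its entry is the $l$th coordinate of $v_{e,i}$ if $i\in\partial e$, and is zero otherwise.

Regard the coordinates of the $g_{e,i}$ as variables, omitting one end of each edge, whose vector is determined by the others. Then $\det B$ is a polynomial in these variables over the field $\F(z)$. As the variables range over $\F(z)$, the weights \eqref{weights} range over all assignments that satisfy \eqref{zerosum}. Consider the following assignment. If the selected pair of $e$ lies in the $l$th tree given by (F), put $\bm 1_l$ and $-\bm 1_l$ on this pair and zero on the other ends of $e$. After reordering, $B$ is then block diagonal, and each block is the reduced incidence matrix of a spanning tree. So $\det B=\pm1$ for this assignment, and $\det B$ is a nonzero polynomial.

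There are finitely many adversaries, so the product of their determinants is a nonzero polynomial. Since $\F[z]$ is infinite, we can give the variables values in $\F[z]$ at which the product does not vanish. Each determinant is now of the form $z^{\nu'}p(z)$ with $p(0)\neq0$, so that $p$ is invertible in $\cR$. Let $\nu$ be the largest of the exponents $\nu'$.

Given $\Delta$, write its restriction to $\cH\setminus\{i_0\}$ as $z^\nu\Delta'$. On the selected edges, set
\begin{align}
f=z^{\nu-\nu'}p^{-1}\operatorname{adj}(B)\,\Delta',
\end{align}
and set $f=0$ elsewhere. Then $Bf=z^\nu\Delta'$, which is the claim on $\cH\setminus\{i_0\}$. On $\cT$ both sides of the claim vanish, because hidden edges have no end there. The claim at $i_0$ follows, because both sides add up to zero over $V$.
\end{proof}

\paragraph{The scheme.} Let $n=Ds$ and $L=r(s-\nu)$, and identify $\F^L$ linearly with $z^\nu\cR^r$. Every edge holds one element $m_e\in\cR$, that is, $s$ symbols. If $e$ is a key, then $m_e$ is its value. If $e$ is a link outside the trees, its tail draws $m_e$ uniformly and sends it. We call these two types of edges \emph{free}. The values on the tree links are chosen so that
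\begin{align}\label{balance}
\operatorname{out}_i(m)=W_i,\qquad i\in[N].
\end{align}

We check that the users can do this causally. Let $e(i,l)$ be the unique link of $\mathsf T_l$ that leaves user $i$. Write $x[\tau]$ for the coefficient of $z^\tau$ in $x$. Coordinate $l$ of \eqref{balance} at order $\tau$ reads
\begin{align}\label{recursion}
m_{e(i,l)}[\tau]=(W_i)_l[\tau]+\sum_{\substack{e\in\mathsf T_l\\ e\text{ enters }i}}m_e[\tau]-\Big(z\sum_{e:\,i\in\partial e}m_e\,g_{e,i}\Big)_l[\tau].
\end{align}
Because of the factor $z$, the last term involves only coefficients of order less than $\tau$, on edges that have $i$ as an end. The scheme runs in stages $\tau=0,\ldots,s-1$. In stage $\tau$, each free link carries its coefficient of order $\tau$, and each tree is processed from its leaves to its root. User $i$ then knows the right side of \eqref{recursion} when it has to send $m_{e(i,l)}[\tau]$.

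The recursion also shows that \eqref{balance} has exactly one solution for each choice of the inputs and of the free values. Hence, given inputs $w$, the flow $m$ is uniform on the set $\cM(w)$ of all solutions of \eqref{balance}.

\paragraph{Decoding.} The net outflows add up to zero, so $S=-\operatorname{out}_0(m)$. The server knows this value.

\paragraph{Privacy.} Fix an adversary and two input tuples $w,w'$ that give the same $Y$. Put $\Delta_i=w_i'-w_i$ for $i\in[N]$, and $\Delta_0=-\sum_{i\in[N]}\Delta_i$. Then $\Delta$ vanishes on $\cT$ and adds up to zero. Let $f$ be the flow given by Lemma~\ref{lemma-weights}. The map $m\mapsto m+f$ is a bijection from $\cM(w)$ to $\cM(w')$ that changes only hidden edges. The private randomness of a colluding node consists of the values on its outgoing free links, which are not hidden. The view therefore has the same distribution under $w$ and $w'$, and $I(W_{1:N};Z|Y)=0$.

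The rate is $r(s-\nu)/(Ds)$, which tends to $r/D\geq R$ as $s\to\infty$. Since $R<C^*$ was arbitrary, this proves the achievability.

\begin{remark}
The capacity is unchanged if the link sizes must be respected in each time step, as in \cite{ZhouSun}. A stage takes at most $N$ steps, and each unit link is active in one of them, the same one in every stage. We may therefore run $N$ independent copies of the scheme, started one step apart, within $N(s+1)$ steps.
\end{remark}

\subsection{General Converse Proof}
We use the following standard fact. Let $\Omega_1,\ldots,\Omega_p$ be independent. Let $\Pi$ be a sequence that starts with variables independent of them, and in which each later entry is a function of a single $\Omega_a$ and of the earlier entries. Then
\begin{align}\label{rectangle}
\Omega_1,\ldots,\Omega_p\ \text{ are independent given }\Pi .
\end{align}
Indeed, each value of $\Pi$ restricts $(\Omega_1,\ldots,\Omega_p)$ to a product set.

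The second lemma bounds what the honest nodes must exchange out of sight of the adversary.

\begin{lemma}\label{lemma-partition}
Fix an adversary and a partition $\cP=\{P_1,\ldots,P_p\}$ of $\cH$. Let $M_\cP$ be the contents of the hidden edges that have ends in at least two parts. Every scheme that satisfies \eqref{reliability} and \eqref{privacy} has
\begin{align}
H(M_\cP\,|\,Z)\geq(p-1)L-p\epsilon L .
\end{align}
\end{lemma}
\begin{proof}
Number the parts so that $0\in P_1\cup\cT$. Let $S_a$ be the sum of the inputs in $P_a$. Let $\Omega_a$ consist of the inputs and randomness of $P_a$ and of the keys all of whose ends lie in $P_a$.

Put $\Pi=(Z,M_\cP)$. List first the inputs and randomness of $\cT$ and all keys that do not lie within a single part. List next the tapped keys that lie within a part, and then the transmitted symbols of $\Pi$ in the order of transmission. Every symbol that enters a part from outside belongs to $\Pi$. By induction on time, each symbol sent by a node of $P_a$ is thus a function of $\Omega_a$ and of earlier entries of $\Pi$. Each symbol sent by a node of $\cT$ is a function of earlier entries. Hence \eqref{rectangle} applies.

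Everything known to the server is a function of $(\Pi,\Omega_1)$. For $a\geq2$, \eqref{rectangle} and \eqref{reliability} therefore give
\begin{align}\label{determined}
H(S_a|\Pi)=H\big(S_a|\Pi,(\Omega_b)_{b\neq a}\big)=H\big(S|\Pi,(\Omega_b)_{b\neq a}\big)\leq H(S|\Pi,\Omega_1)\leq\epsilon L .
\end{align}

Each of $P_2,\ldots,P_p$ consists of users, so $(S_2,\ldots,S_p)$ is uniform. It is also independent of $Y$. This is clear if $0\notin\cT$. If $0\in\cT$, then $P_1$ contains a user, whose input masks $S$. By \eqref{privacy},
\begin{align}\label{undetermined}
H(S_2,\ldots,S_p|Z)\geq H(S_2,\ldots,S_p|Y)-\epsilon L=(p-1)L-\epsilon L .
\end{align}
Combining \eqref{determined} and \eqref{undetermined}, we get $H(M_\cP|Z)\geq I(M_\cP;S_2,\ldots,S_p|Z)\geq(p-1)L-p\epsilon L$.
\end{proof}

Since $H(M_\cP)\leq n\,c(\cP)$, letting $\epsilon\to0$ in Lemma~\ref{lemma-partition} gives \eqref{partition}.

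For \eqref{cut}, fix a nonempty $A\subseteq[N]$. Condition on all keys and on the inputs and randomness of the nodes outside $A$. The sum $S$ is still uniform, and everything known to the server is a function of the symbols that leave $A$. By \eqref{reliability},
\begin{align}\label{cutbound}
\text{at least $(1-\epsilon)L$ symbols leave $A$.}
\end{align}
This gives \eqref{cut} and completes the proof of Theorem~\ref{Thm1}.

\section{Equivalence to the Homogeneous Problem}\label{equivalence}
We now prove Theorems~\ref{Thm2} and~\ref{Thm3}. Let $c_{ij}$ be the share of the budget $u_i$ that is given to the link from $i$ to $j$. Following \cite{BAWU}, we first replace the constraints $\sum_jc_{ij}\leq u_i$ by their sum. We will see that this relaxed problem is solved by giving every pair of nodes the same total,
\begin{align}\label{uniform}
c_{ij}+c_{ji}=\frac{2R}{h},\qquad i\neq j,
\end{align}
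and we will then divide these totals between the two directions.

We need one count. In a partition of $k$ nodes into $p\geq2$ parts, each part is separated from the rest by at least $k-1$ pairs. Since $p\leq k$,
\begin{align}\label{pairs}
\#\{\text{pairs with nodes in different parts}\}\geq\frac{p(k-1)}{2}\geq\frac{(p-1)k}{2}.
\end{align}
Every honest set has at least $h$ nodes. By \eqref{pairs}, any allocation that satisfies \eqref{uniform} also satisfies \eqref{partition}.

\subsection{One Output}
The third lemma pools the budgets within each set of nodes.

\begin{lemma}\label{lemma-pool}
If $R$ is achievable, then $u(A)\geq R\,\phi(A)$ for every nonempty $A\subseteq V$.
\end{lemma}
\begin{proof}
Let $a=|A|$, and suppose first that $a\geq h$. For each $\cH\subseteq A$ with $|\cH|=h$, apply Lemma~\ref{lemma-partition} to the coalition $V\setminus\cH$ and the partition into single nodes. It shows that at least $(h-1-h\epsilon)L$ symbols are sent within $\cH$. A link within $A$ lies within a fraction $h(h-1)/(a(a-1))$ of these sets $\cH$. By averaging, the number of symbols sent within $A$ is at least
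\begin{align}\label{inside}
\frac{a(a-1)}{h}L-O(\epsilon L).
\end{align}
Here and below, the implied constants depend only on $K$. If $0\notin A$, then \eqref{cutbound} adds $(1-\epsilon)L$ symbols that leave $A$. All of these symbols are charged to nodes of $A$, so $u(A)\geq R\phi(A)$.

Now let $a<h$. Then $a(a-1)/h\leq a-1$, so $\phi(A)$ is at most the number of users in $A$. By \eqref{cutbound}, every user has $u_i\geq R$, and the claim follows.
\end{proof}

The fourth lemma shows that the pooled solution \eqref{uniform} can be realized under the individual budgets. Its first step is the fractional form of Landau's theorem on tournament scores \cite{Moon}. We prove it by sorting the dual variables, in the manner of \cite[Lemma~5]{BAWU}.

\begin{lemma}\label{lemma-realize}
If $u(A)\geq R\,\phi(A)$ for every nonempty $A\subseteq V$, then some allocation within the budgets $\bm u$ satisfies \eqref{cut} and \eqref{partition}.
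\end{lemma}
\begin{proof}
We first find $c_{ij}\geq0$ that satisfy \eqref{uniform} and $\sum_jc_{ij}\leq u_i$ for all $i$. Suppose that there are none. By Farkas' lemma, there are prices $y_i\geq0$ under which every solution of \eqref{uniform} costs more than $\sum_iy_iu_i$. The cheapest solution charges each pair to its cheaper node, so
\begin{align}\label{farkas}
\frac{2R}{h}\sum_{i<j}\min\{y_i,y_j\}>\sum_iy_iu_i .
\end{align}
Sort the prices as $y_{(1)}\geq\cdots\geq y_{(K)}$, and put $y_{(K+1)}=0$. Let $A_a$ be the set of the first $a$ nodes in this order. Then
\begin{align}
\frac{2R}{h}\sum_{i<j}\min\{y_i,y_j\}&=\sum_{a=1}^K\big(y_{(a)}-y_{(a+1)}\big)\frac{R\,a(a-1)}{h}\notag\\
&\leq\sum_{a=1}^K\big(y_{(a)}-y_{(a+1)}\big)\,u(A_a)=\sum_iy_iu_i,
\end{align}
which contradicts \eqref{farkas}.

Next, let every user add all of its unused budget to its link to the server. Constraint \eqref{partition} holds by \eqref{pairs}. The links between users are unchanged, so every nonempty $A\subseteq[N]$ has
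\begin{align}
c^+(A)=u(A)-\frac{R\,|A|(|A|-1)}{h}\geq R .
\end{align}
This is \eqref{cut}.
\end{proof}

Lemmas~\ref{lemma-pool} and~\ref{lemma-realize}, together with Theorem~\ref{Thm1}, give the formula for $C(\bm u)$. It remains to evaluate it for equal budgets. By scaling, we may take $u_i=\phi(V)/K=(K-1)/h$. For a set $A\neq V$ of size $a\geq1$,
\begin{align}\label{homog}
u(A)-\frac{a(a-1)}{h}=\frac{a(K-a)}{h}\geq\frac{K-1}{h}\geq1 ,
\end{align}
because $T\geq1$. So the minimum is attained at $A=V$. This proves Theorem~\ref{Thm2}.

\subsection{All Outputs}
An all-output scheme is also a one-output scheme if we take any node as the server and regard its input as private randomness. This scheme is private against every coalition that contains the chosen server. Hence Lemma~\ref{lemma-partition} holds for every nonempty coalition, and \eqref{cutbound} holds for every nonempty $A\neq V$. The proof of Lemma~\ref{lemma-pool} then gives $u(A)\geq R\psi(A)$ for all such $A$.

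The last lemma treats $A=V$. It shows that the symbols that hide the inputs cannot also serve to deliver the sum.

\begin{lemma}\label{lemma-all}
Every all-output scheme sends at least $\psi(V)L-O(\epsilon L)$ symbols.
\end{lemma}
\begin{proof}
Let $M=(M_1,M_2,\ldots)$ be all transmitted symbols in order, and put $x_t=H(M_t|M_{<t},S)$. Fix $\cH$ with $|\cH|=h$, and let $M_\cH$ be the symbols sent within $\cH$. The view $Z$ of the coalition $V\setminus\cH$ contains all other symbols and satisfies $H(S|Z)\leq\epsilon L$. By the chain rule and Lemma~\ref{lemma-partition},
\begin{align}
\sum_{t\text{ sent within }\cH}x_t\geq H(M_\cH|Z,S)\geq(h-1)L-O(\epsilon L).
\end{align}
Averaging over $\cH$ as in \eqref{inside} gives
\begin{align}\label{hiddenpart}
H(M|S)=\sum_tx_t\geq\frac{K(K-1)}{h}L-O(\epsilon L).
\end{align}

Let $\Omega_i$ be the input and randomness of node $i$. By \eqref{rectangle}, the $\Omega_i$ are independent given $M$. As in \eqref{determined}, we get $H(W_i|M)\leq H(S|M,\Omega_j)\leq\epsilon L$ for $j\neq i$. Hence $H(S|M)\leq K\epsilon L$.

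Let $M^{(i)}$ be the symbols sent or received by node $i$, and let $n_i$ be the number of symbols that it receives. Its outgoing symbols are functions of $\Omega_i$ and its incoming symbols. Therefore
\begin{align}
n_i&\geq H(M^{(i)}|\Omega_i)=I(M^{(i)};S|\Omega_i)+H(M^{(i)}|S)-I(M^{(i)};\Omega_i|S)\notag\\
&\geq L+H(M^{(i)}|S)-I(M;\Omega_i)-O(\epsilon L).\label{received}
\end{align}
The last step uses that node $i$ decodes $S$, which is independent of $\Omega_i$, and that
\begin{align}
I(M^{(i)};\Omega_i|S)\leq I(M,S;\Omega_i)\leq I(M;\Omega_i)+H(S|M).
\end{align}

We now sum \eqref{received} over $i$. Every symbol lies in exactly two of the $M^{(i)}$, so Shearer's inequality \cite{Shearer} gives $\sum_iH(M^{(i)}|S)\geq2H(M|S)$. The $\Omega_i$ are independent, so $\sum_iI(M;\Omega_i)\leq H(M)\leq H(M|S)+L$. Hence
\begin{align}
\sum_in_i\geq(K-1)L+H(M|S)-O(\epsilon L),
\end{align}
and \eqref{hiddenpart} completes the proof.
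\end{proof}

We turn to the achievability of Theorem~\ref{Thm3}. By scaling, it suffices to approach rate $1$ when $u(A)\geq\psi(A)$ for all nonempty $A$. Set aside one unit of the budget of node $0$, and call the remaining budgets $\bm u'$. Then $u'(A)\geq\phi(A)$ for all nonempty $A$, and $u'(V)\geq\phi(V)+K-2$.

Let $\bm u''\leq\bm u'$ be a minimal vector with $u''(A)\geq\phi(A)$ for all nonempty $A$. We claim that $u''(V)=\phi(V)$. Call $A$ tight if $u''(A)=\phi(A)$. By minimality, every node lies in a tight set. If $A$ and $B$ intersect, then
\begin{align}
\phi(A)+\phi(B)\leq\phi(A\cup B)+\phi(A\cap B),
\end{align}
because $|A|(|A|-1)$ is convex in $|A|$ and the other term of $\phi$ is modular. The union of two intersecting tight sets is thus tight, and the maximal tight sets $A_1,\ldots,A_p$ partition $V$. If $p\geq2$, then \eqref{pairs} gives
\begin{align}
u''(V)=\sum_{j=1}^p\phi(A_j)\leq\frac{K(K-1)}{h}-\frac{(p-1)K}{h}+(p-1)<\phi(V),
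\end{align}
which is impossible. So $V$ is tight, as claimed.

By Theorem~\ref{Thm2}, the budgets $\bm u''$ deliver the sum of the users' inputs to node $0$ at any rate below $1$, with perfect privacy. Node $0$ adds its own input to obtain $S$.

The leftover budgets $\sigma_i=u_i'-u_i''$ add up to at least $K-2$. Node $0$ cuts $S$ into pieces of relative sizes $\lambda_i=\sigma_i/\sum_j\sigma_j$. For $i\neq0$, it sends piece $i$ to node $i$, which forwards it to the other $K-2$ users. It sends piece $0$ directly to all $K-1$ users. This costs node $i\neq0$ at most $(K-2)\lambda_i\leq\sigma_i$, and costs node $0$ at most $1+(K-2)\lambda_0\leq1+\sigma_0$. All budgets are respected. These transmissions are functions of $S$, so privacy is preserved.

Finally, the equal budgets $u_i=\psi(V)/K$ exceed $(K-1)/h$. By \eqref{homog}, they satisfy $u(A)\geq\psi(A)$ for all $A$, with equality at $A=V$. This proves Theorem~\ref{Thm3}.

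\section{Conclusions}
We determined the capacity of secure summation for arbitrary link capacities, groupwise keys, colluding sets and tapped links. Two conditions are necessary and sufficient: the links must carry the inputs toward the server, and the edges hidden from each adversary must pack spanning trees of the honest nodes. Only the first condition depends on the directions of the links. This allowed us to solve the problem with pooled upload budgets, to realize its solution under individual budgets, and to obtain the exact communication cost of private addition for one output and for all outputs.

Our results assume that colluding nodes follow the scheme, that no node drops out, and that every node other than the server holds an input. If relays without inputs are allowed, the model contains secure network coding with arbitrary wiretap sets, which is as hard as multiple-unicast network coding \cite{HHLK}. We solved the all-output version only in the peer-to-peer setting, and its capacity on a general network remains open.

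\end{document}
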